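\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Ergodic measures of minimal subshifts of complexity $Kn+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A typical exchange of $K+1$ intervals has factor complexity $Kn+1$, and a minimal one has at most $(K+1)/2$ ergodic measures.
We show that this bound is not a consequence of the complexity.
For every $K\ge5$, an induction algorithm on factor graphs produces a minimal subshift of complexity $Kn+1$ with $K-2$ ergodic measures.
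Hence the upper bound of Damron and Fickenscher is sharp.
We also extend their bound to generic measures and to minimal subshifts whose complexity increments are at most $K$.
\end{abstract}

\maketitle

\section{Introduction}

The factor complexity $p(n)$ of a subshift $X\subset\A^{\ZZ}$ over a finite alphabet counts the words of length $n$ which occur in the points of $X$.
By a theorem of Morse and Hedlund, it is strictly increasing when $X$ is infinite (see \cite{MH}).
The infinite minimal subshifts of slowest growth, with $p(n)=n+c$ for large $n$, are the quasi-Sturmian ones, and they are uniquely ergodic.
In this paper, we determine how many ergodic measures there can be when the slope is larger.

\begin{defn}
Put $s(n)=p(n+1)-p(n)$.
A subshift has \emph{eventually constant growth $K$} if $s(n)=K$ for all large $n$.
We denote by $M(K)$ the largest number of ergodic probability measures of a minimal subshift with eventually constant growth $K$.
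\end{defn}

The problem of finding $M(K)$ comes from interval exchange transformations.
The coding of an exchange of $d$ intervals which satisfies Keane's condition \cite{Ke} is a minimal subshift with $p(n)=Kn+1$, where $K=d-1$.
Katok \cite{Ka} and Veech \cite{Ve} proved that a minimal exchange of $d$ intervals has at most $\lfloor d/2\rfloor$ ergodic measures, and this number is attained (see \cite{Sa}, \cite{Fi}).
Boshernitzan \cite{Bo} asked for a combinatorial explanation of this bound.
Using the complexity alone, he showed that a minimal subshift with $\limsup p(n)/n<K+1$ has at most $K-1$ ergodic measures, for $K\ge2$.
Cyr and Kra \cite{CK} showed that his theorem is sharp, but $p(n)/n$ oscillates in their examples.

Damron and Fickenscher \cite{DF1} found that constant growth is a stronger restriction. Their theorem gives the upper bound in
\begin{equation}\label{Eq:known}
\Bigl\lfloor\frac{K+1}{2}\Bigr\rfloor\le M(K)\le K-2\qquad (K\ge4).
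\end{equation}
In \cite{DF2}, they recovered the bound $(K+1)/2$ under the regular bispecial condition, an additional hypothesis on the extensions of words which holds for interval exchanges.
The two sides of \eqref{Eq:known} differ for every $K\ge6$.
To our knowledge, it has remained open for each such $K$ whether the additional hypothesis is needed.

Our first theorem shows that it is needed, and that $M(K)=K-2$ for all $K\ge4$.

\begin{thm}[Subshifts with many ergodic measures]\label{Thm:Main1}
For every $K\ge5$, there is a minimal subshift on $K+1$ letters which has complexity
$$p(n)=Kn+1\quad\text{for all } n\ge0$$
and exactly $K-2$ ergodic probability measures.
\end{thm}

Thus for $d\ge7$, a minimal subshift may have exactly the complexity of an exchange of $d$ intervals and carry $d-3>\lfloor d/2\rfloor$ ergodic measures.

An invariant probability measure $\mu$ of a transformation $T$ is \emph{generic} if $\frac1N\sum_{j=0}^{N-1}\delta_{T^jx}$ converges weakly to $\mu$ for some point $x$.
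Every ergodic measure is generic.
The converse fails for a minimal exchange of six intervals constructed by Chaika and Masur \cite{CM}.
Cyr and Kra \cite{CK} extended Boshernitzan's bound $K-1$ to generic measures.
Our second theorem extends the bound $K-2$ to generic measures, and it does not require the growth to be constant.
Its proof does not use \cite{DF1}.

\begin{thm}[Bound for generic measures]\label{Thm:Main2}
Let $K\ge4$. A minimal subshift with $s(n)\le K$ for all large $n$ has at most $K-2$ generic measures.
\end{thm}

\begin{cor}\label{Cor:IET}
A minimal exchange of $d\ge5$ intervals has at most $d-3$ generic measures.
For a minimal exchange of at most five intervals, every generic measure is ergodic.
\end{cor}

The bound in \cite{CK} is $d-2$.
Masur \cite{Ma} gave bounds in terms of the genus and the singularities of the associated surface, so the corollary is mainly of interest for small $d$.
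It shows that the example of Chaika and Masur uses the least possible number of intervals.

We track the evolution of factor graphs, as in the study of quasi-Sturmian colorings of trees by Kim, Lee, Lim and Sim \cite{KLLS}, which builds on \cite{KL}.
There, the constant growth of the complexity leaves only a few shapes for the factor graph, and two ways for it to evolve.
Either a cycle is reproduced forever, which prevents uniform recurrence (Propositions 3.8 and 5.3 in \cite{KLLS}), or the special ball travels along the graph and doubles the path behind it until the first shape reappears (Theorem 1.4 in \cite{KLLS}).
Two similar behaviors appear in a factor graph which carries one cycle for each measure.
With $K-1$ cycles, the graph is forced into a shape which it cannot leave.
With $r=K-2$ cycles, there is room for a special factor to travel around the graph, and we obtain an induction algorithm
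$$
\text{(I)}\to\text{(II)}\to(\text{III}_r)\to\cdots\to(\text{III}_3)\to\text{(I)}
$$
through the shapes in Figure~\ref{Fig:shapes}.
Right special factors are created and destroyed along the way.
The main point is to make every creation happen at exactly the same length as a destruction.
These lengths satisfy a Fibonacci recurrence with one free parameter, which we choose by the Chinese remainder theorem.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[>=stealth,
 cyc/.style={circle,draw,inner sep=1.5pt,font=\small},
 pt/.style={circle,fill,inner sep=1.3pt}]
\begin{scope}
\node at (-0.9,0.9) {(I)};
\node[cyc] (a1) at (0,0) {$Z_1$};
\node[pt,label=below:{$f$}] (af) at (1.2,0) {};
\node[pt,label=below left:{$f'$}] (ag) at (2.4,0) {};
\node[pt,label=above right:{$m'$}] (an) at (3.6,0) {};
\node[pt,label=right:{$m$}] (am) at (4.9,0) {};
\node[cyc] (a2) at (2.4,0.8) {$Z_2$};
\node[cyc] (a3) at (3.1,-0.9) {$Z_3$};
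\node[cyc] (a4) at (4.3,-0.9) {$Z_4$};
\path[->] (a1) edge (af) (af) edge (ag) (ag) edge (an) (an) edge (am)
 (af) edge (a2) (a2) edge (an) (ag) edge (a3) (a3) edge (a4) (a4) edge (am);
\draw[->] (am) .. controls (4.9,1.9) and (0,1.9) .. (a1);
\end{scope}
\begin{scope}[xshift=9.7cm]
\node at (-2.8,0.9) {(II)};
\node[cyc] (b5) at (0,0) {$Z_5$};
\node[cyc] (b3) at (-1,-0.9) {$Z_3$};
\node[cyc] (b4) at (-2.2,-0.4) {$Z_4$};
\node[pt,label=above:{$f_5$}] (bf) at (-1.3,0.7) {};
\node[pt,label=above:{$m$}] (bm) at (1.3,0.7) {};
\node[cyc] (b2) at (1.5,-0.7) {$Z_2$};
\path[->] (b5) edge (b3) (b3) edge (b4) (b4) edge (bf) (bf) edge (b5)
 (b5) edge (bm) (bm) edge (b2) (b2) edge (b5) (bf) edge[bend left=20] (bm);
\end{scope}
\begin{scope}[xshift=1.3cm,yshift=-3cm]
\node at (-1.2,0.6) {$(\mathrm{III}_3)$};
\node[cyc] (c2) at (0,0) {$Z_2$};
\node[pt,label=below:{$f_3$}] (cf) at (1.2,0) {};
\node[cyc] (c3) at (2.4,0) {$Z_3$};
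\node[pt,label=below:{$m_3$}] (cn) at (3.6,0) {};
\node[pt,label=below:{$f_4$}] (cg) at (4.8,0) {};
\node[cyc] (c4) at (6,0) {$Z_4$};
\node[cyc] (c5) at (7.3,0) {$Z_5$};
\node[pt,label=right:{$m$}] (cm) at (8.5,0) {};
\path[->] (c2) edge (cf) (cf) edge (c3) (c3) edge (cn) (cn) edge (cg)
 (cg) edge (c4) (c4) edge (c5) (c5) edge (cm)
 (cf) edge[bend left=65] (cn) (cg) edge[bend left=50] (cm);
\draw[->] (cm) .. controls (8.5,-1.5) and (0,-1.5) .. (c2);
\end{scope}
\end{tikzpicture}
\end{center}
\caption{Shapes of the factor graph for $K=6$. Each circle stands for a cycle and each arrow for a path.}\label{Fig:shapes}
\end{figure}

We also use several older ideas.
The evolution of factor graphs of words goes back to Rauzy (see \cite{AR}), and Rote \cite{Ro} used it to construct words of prescribed complexity.
Strong and weak bispecial factors of equal length cancel in Cassaigne's formula \cite{Ca}, as happens in the Chacon word.
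Attaching disjoint parts of a factor graph to different measures is the method of \cite{Bo}, \cite{FM} and \cite{DF1}.
Periodic approximations which are renewed at widely separated scales appear in \cite{CK}.

Here is the plan of the paper.
Section~\ref{Sec:evolution} describes how factor graphs evolve.
In Section~\ref{Sec:upper}, we prove Theorem~\ref{Thm:Main2} and Corollary~\ref{Cor:IET}.
The induction algorithm is given in Section~\ref{Sec:induction}.
In Section~\ref{Sec:recurrence}, we study the subshift which it produces.
Theorem~\ref{Thm:Main1} follows from Propositions~\ref{Prop:algorithm}, \ref{Prop:minimal} and~\ref{Prop:measures}.

\section{Evolution of factor graphs}\label{Sec:evolution}

In this section, we describe the passage from one factor graph to the next.
Graphs are finite and directed, and they may have loops.
Paths may repeat vertices.
A \emph{cycle} is a closed path of positive length without repeated vertices, regarded as a subgraph.
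For a graph $\G$, we put $\chi(\G)=|E\G|-|V\G|$.

\subsection{Factor graphs and their cycles}
The vertices of the \emph{factor graph} (or Rauzy graph) $\G_n$ of a subshift $X$ are the factors of length $n$.
Each factor of length $n+1$ is an edge from its prefix to its suffix.
Thus $\chi(\G_n)=s(n)$.
If $X$ is minimal, then $\G_n$ is strongly connected.
We refer to $n$ as the \emph{time}.

The vertices of $\G_{n+1}$ are the edges of $\G_n$.
The edges of $\G_{n+1}$ are some of the paths $ab$ of length two in $\G_n$, which we call \emph{retained}.
Since factors extend on both sides,
\begin{equation}\label{Eq:extend}
\text{each edge of $\G_n$ begins some retained path and ends some retained path.}
\end{equation}
There is no other constraint.

\begin{lem}\label{Lem:realize}
Let $\G_1$ be a graph on $\A$ without multiple edges, in which every vertex has an incoming and an outgoing edge.
For $n\ge1$, let $\G_{n+1}$ be obtained from $\G_n$ by a choice of retained paths satisfying \eqref{Eq:extend}.
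Then the graphs $\G_n$ are the factor graphs of a subshift.
\end{lem}

\begin{proof}
By induction, the edges of $\G_n$ are distinct words of length $n+1$: we identify a retained path $ab$ with the word which has prefix $a$ and suffix $b$.
The set of all words so obtained is closed under taking factors, and each of them extends on both sides by \eqref{Eq:extend}.
Hence it is the set of factors of a subshift.
\end{proof}

A path of length $\ell$ in $\G_n$ \emph{spells} a word of length $n+\ell$, which need not be a factor of $X$.
A closed path spells a periodic sequence.
For $n'\le n$, the same word or sequence is spelled by a path or a closed path in $\G_{n'}$, called the \emph{projection}.

\begin{defn}
A cycle $Z$ of $\G_n$ \emph{survives} if all paths of length two in $Z$ are retained.
These paths then form a cycle of $\G_{n+1}$ with the same length and the same periodic sequence, which we denote by $Z$ again.

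An \emph{entry} of $Z$ is an edge not in $Z$ which ends on $Z$, and an \emph{exit} is an edge not in $Z$ which starts on $Z$.
A cycle is \emph{plain} if it has exactly one entry $a'$ and exactly one exit $b'$.
A plain cycle is \emph{opened} at time $n$ if it survives and $a'b'$ is a retained path.
\end{defn}

If a cycle survives forever, then its periodic sequence belongs to $X$.

\begin{lem}\label{Lem:plain}
Let $X$ be minimal and let $Z$ be a plain cycle of $\G_n$ which survives.
Then $Z$ is plain in $\G_{n+1}$.
Every path of length two with middle vertex on $Z$ is retained, with the possible exception of $a'b'$.
\end{lem}

\begin{proof}
Let $b$ be the edge of $Z$ which follows $a'$, and let $a$ be the edge of $Z$ which precedes $b'$.
The only possible entry of $Z$ in $\G_{n+1}$ is $a'b$, and the only possible exit is $ab'$.
Both are present, because $\G_{n+1}$ is strongly connected and has the vertex $a'$ outside $Z$.
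Any other path of length two with middle vertex on $Z$ lies in $Z$ or equals $a'b'$.
\end{proof}

\subsection{Forks and merges}\label{Sub:moves}
In this subsection, all in-degrees and out-degrees of $\G_n$ are at most two.
This property passes to $\G_{n+1}$.
A \emph{fork} is a vertex of out-degree two and a \emph{merge} is a vertex of in-degree two.
They are the right special and the left special factors, respectively, and $\chi(\G_n)$ is the number of forks.

If a vertex $v$ is not both a fork and a merge, then \eqref{Eq:extend} forces all paths of length two through $v$ to be retained.
If such a vertex is a fork, its incoming edge is a fork of $\G_{n+1}$, which we regard as the same fork.
If it is a merge, we regard its outgoing edge as the same merge.
Thus forks move backward and merges move forward.

If $v$ is both, we say that a merge and a fork \emph{meet} at $v$.
A \emph{main line} through $v$ will always be specified, and it is usually a cycle.
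Let $a$ and $b$ be the incoming and the outgoing edge on the main line, and let $a'$ and $b'$ be the other incoming and outgoing edge.
We use the following six \emph{moves}, all of which respect \eqref{Eq:extend}.

\begin{center}
\begin{tabular}{l|c|c|c|c}
move & paths not retained & forks of $\G_{n+1}$ & merges of $\G_{n+1}$ & change of $\chi$\\ \hline
pass & $a'b'$ & $a$ & $b$ & $0$\\
pull & $ab'$ & $a'$ & $b$ & $0$\\
push & $a'b$ & $a$ & $b'$ & $0$\\
break & $ab$ & $a'$ & $b'$ & $0$\\
open & none & $a$, $a'$ & $b$, $b'$ & $+1$\\
join & $ab'$, $a'b$ & none & none & $-1$
\end{tabular}
\end{center}

The forks and merges cut the graph into paths, which we call \emph{roads}.
A meeting counts as a road of length zero from the merge to the fork.
Call the roads containing $a'$ and $b'$ the incoming and the outgoing side road.
After a pass, both side roads are still attached to the main line.
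After a pull, the outgoing side road starts at a fork on the incoming one.
After a push, the incoming side road ends at a merge on the outgoing one.
An opening is a pass together with a new road $a'b'$, called a \emph{bypass}, from a new fork on the incoming side road to a new merge on the outgoing one.
A join detaches the two side roads from the main line and concatenates them.

The edges $e_1,\dots,e_\ell$ of a road of length $\ell\ge1$ are consecutive vertices on a road of $\G_{n+1}$, which we call its \emph{continuation}.

\begin{lem}\label{Lem:motion}
\begin{enumerate}
\item The continuation of a road spells a word which contains the word spelled by the road.
\item Suppose that no join is made at the ends of a road of length $\ell\ge1$.
Then its continuation has length $\ell-1$ if the continuation leads from a merge to a fork, $\ell+1$ if it leads from a fork to a merge, and $\ell$ otherwise.
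\item As long as a merge and a fork stay on a surviving cycle of length $q$, they meet exactly at the times in one residue class modulo $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The path of $\G_{n+1}$ with vertices $e_1,\dots,e_\ell$ spells the same word as the road.

(2) We read the following from the table.
If the continuation starts at a merge, it starts at $e_1$, and if it starts at a fork, it starts one step before $e_1$.
If it ends at a fork, it ends at $e_\ell$, and if it ends at a merge, it ends one step after $e_\ell$.

(3) Number the vertices of the cycle consecutively by $\ZZ/q\ZZ$, and give each edge the number of its initial vertex.
At each step, the number of the merge is unchanged and that of the fork decreases by one.
\end{proof}

\section{Generic measures of subshifts with bounded growth}\label{Sec:upper}

In this section, we prove Theorem~\ref{Thm:Main2}.
Let $X$ be minimal with $s(n)\le K$ for large $n$, where $K\ge4$.
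Suppose that it has $K-1$ distinct generic measures $\mu_1,\dots,\mu_{K-1}$.
Then $X$ is infinite, so no cycle survives forever.

Choose $h$ and a function $g:\A^h\to\mathbb R$ such that the numbers $\alpha_i=\sum_w g(w)\mu_i([w])$ are distinct, where $[w]$ is the cylinder of $w$.
Choose disjoint open intervals $U_i\ni\alpha_i$.
For a word $w$ of length $n\ge h$, let $\bar g(w)$ be the average of $g$ over the $n-h+1$ subwords of length $h$ in $w$.
We say that $w$ has \emph{color} $i$ if $\bar g(w)\in U_i$.
A closed path has color $i$ if all of its vertices do.

The mean of $g$ along the periodic sequence of a closed path is the average of $\bar g$ over its vertices.
It lies in $U_i$ if the path has color $i$.
Hence
\begin{equation}\label{Eq:color}
\text{a closed path of color $i$ does not project to a closed path of color $j\ne i$.}
\end{equation}

\begin{lem}\label{Lem:color}
For all large $n$ and every $i$, the following hold.
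\begin{enumerate}
\item The graph $\G_{n+1}$ has a cycle of color $i$ whose projection to $\G_n$ has color $i$.
\item If $\G_n$ has only one cycle of color $i$, then this cycle survives and has color $i$ in $\G_{n+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ be a generic point for $\mu_i$.
The sum of $g$ over the first $N$ positions of $x$ is $N\alpha_i+o(N)$.
So for large $n$, all subwords of $x$ of length $n$ or $n+1$ which start in $[0,(K+1)n+1]$ have color $i$.
Also $p(n+1)\le(K+1)n$ for large $n$.
Thus two of the subwords of length $n+1$ which start in $[0,(K+1)n]$ coincide, and the first repetition gives the cycle.

(2) The projection in (1) decomposes into cycles of color $i$, so it runs around the unique such cycle $Z$.
Hence $Z$ survives, and the cycle in (1) is $Z$.
\end{proof}

\begin{lem}\label{Lem:ring}
Let $C_1,\dots,C_k$, $k\ge2$, be disjoint strongly connected subgraphs of a strongly connected graph $\G$.
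If $\sum_i(\chi(C_i)+1)\ge\chi(\G)$, then equality holds, and contracting each $C_i$ to a vertex turns $\G$ into a cycle.
\end{lem}

\begin{proof}
The contracted graph $\G'$ satisfies $\chi(\G')=\chi(\G)-\sum_i(\chi(C_i)+1)\le0$.
It is strongly connected and has at least two vertices, so all of its out-degrees are positive.
Hence they all equal one.
\end{proof}

In this situation, we call $\G$ a \emph{ring} with \emph{pieces} $C_1,\dots,C_k$.
A closed path in a ring either lies in one piece or meets all of them.

Let us say that $\G_n$ is \emph{locked} if it consists of a ring, whose pieces are cycles $Z_1,\dots,Z_{K-1}$ of colors $1,\dots,K-1$, and of one more road around one of the pieces $Z_j$.
By this we mean a road from an inner vertex of the path of the ring entering $Z_j$ to an inner vertex of the path of the ring leaving $Z_j$.

\begin{prop}\label{Prop:reach}
The graph $\G_n$ is locked for some arbitrarily large $n$.
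\end{prop}

\begin{proof}
Since no cycle survives forever, Lemma~\ref{Lem:color} gives an arbitrarily large $n_0$ such that $\G_{n_0}$ has two distinct cycles of color $1$.
Either they are disjoint, or their union is strongly connected with $\chi\ge1$.
Choose also cycles $Z_2,\dots,Z_{K-1}$ of colors $2,\dots,K-1$.
Since $\chi(\G_{n_0})\le K$, Lemma~\ref{Lem:ring} shows that $\G_{n_0}$ is a ring.
Its pieces are $Z_2,\dots,Z_{K-1}$ and one or two pieces of color $1$.

Consider the following properties of a time $n\ge n_0$, for all $2\le j\le K-1$.
\begin{itemize}
\item[(a)] $Z_j$ is a plain cycle of color $j$ in $\G_n$.
\item[(b)] If the projection to $\G_{n_0}$ of a closed path in $\G_n$ meets $Z_j$, then the path itself meets $Z_j$.
\end{itemize}
They hold for $n=n_0$. Suppose that they hold for $n$, and let $Y$ be a cycle of color $j\ge2$ in $\G_n$.
As $K\ge4$, there is a color $l\ne1,j$.
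By (a), $Y$ avoids $Z_l$, and by (b), so does its projection to $\G_{n_0}$.
The projection therefore lies in one piece, which is $Z_j$ by \eqref{Eq:color}.
Hence $Y=Z_j$.
By Lemmas~\ref{Lem:color} and~\ref{Lem:plain}, the cycles $Z_2,\dots,Z_{K-1}$ survive and (a) holds for $n+1$.
If none of them is opened, then every retained path with middle vertex on $Z_j$ contains an edge of $Z_j$, so (b) holds for $n+1$ as well.

This cannot go on forever.
So there is a time $n\ge n_0$ at which (a) holds, the cycles $Z_2,\dots,Z_{K-1}$ survive with their colors, and some $Z_j$ is opened.
Let $a'$ and $b'$ be its entry and exit in $\G_n$.
Let $Z_1$ be a cycle of color $1$ in $\G_{n+1}$ as in Lemma~\ref{Lem:color} (1).
For each $l$, the vertices of $Z_l$ in $\G_{n+1}$ are edges of $\G_n$ with both ends of color $l$.
Since $a'$ and $b'$ have an end of color $j$ and are not edges of $Z_j$, they lie on none of these cycles.

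Delete the edge $a'b'$ from $\G_{n+1}$.
By Lemma~\ref{Lem:plain}, there is still a path from $a'$ to $b'$ through $Z_j$, so the graph remains strongly connected.
It has $\chi\le K-1$ and contains the disjoint cycles $Z_1,\dots,Z_{K-1}$.
By Lemma~\ref{Lem:ring}, it is a ring with these pieces.
Hence $\G_{n+1}$ is locked.
\end{proof}

\begin{prop}\label{Prop:stay}
If $n$ is large and $\G_n$ is locked, then $Z_1,\dots,Z_{K-1}$ survive and $\G_{n+1}$ is locked with the same cycles.
\end{prop}

\begin{proof}
Any cycle other than $Z_1,\dots,Z_{K-1}$ meets at least $K-2\ge2$ of them, so it has no color.
By Lemma~\ref{Lem:color}, all the cycles $Z_l$ survive and keep their colors.

All in-degrees and out-degrees of $\G_n$ are at most two, and a merge can meet a fork only on one of the cycles $Z_l$.
By Lemma~\ref{Lem:plain}, the move at each meeting is a pass or an opening.
Since $\chi(\G_n)=K$ and $\chi(\G_{n+1})\le K$, there is no opening.
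Passes do not change the way in which the roads connect the cycles, so $\G_{n+1}$ is locked.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}]
By Propositions~\ref{Prop:reach} and~\ref{Prop:stay}, some cycle survives forever. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:IET}]
We use the standard coding, as in \cite{CK}.
Let $T$ be a minimal exchange of half-open intervals $I_1,\dots,I_d$.
The factors of the coding are the words $w=w_0\cdots w_{n-1}$ for which the interval $I_w=\bigcap_j T^{-j}I_{w_j}$ is not empty.
The coding is a minimal subshift, and the intervals $I_w$ generate the Borel sets.
The intervals $T^nI_w$ with $|w|=n$ are disjoint, and the extensions of $w$ arise from cutting them at $d-1$ points.
Hence $s(n)\le d-1$.

We may assume that $T$ has no periodic point, so its invariant measures have no atoms.
A generic point for $\mu$ thus visits each $I_w$ with frequency $\mu(I_w)$.
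So distinct generic measures of $T$ give distinct generic measures of the coding, and Theorem~\ref{Thm:Main2} applies with $K=\max\{d-1,4\}$.
For $d\le5$, there are at most two generic measures.
A non-ergodic one would come with at least two ergodic ones, which is impossible.
\end{proof}

\section{The induction algorithm}\label{Sec:induction}

In this section, we construct a sequence of graphs with $\chi(\G_n)=K$ for all $n$.
From now on, let $K\ge5$ and $r=K-2\ge3$.

\subsection{The shapes}
We describe a graph by naming some disjoint cycles, naming the forks and merges outside these cycles, and listing all roads outside these cycles as arrows.
This description is its \emph{shape}.
The positions at which the roads are attached to a named cycle are not part of the shape.
We use the following shapes, each of which has $r+2=K$ forks (see Figure~\ref{Fig:shapes}).

\begin{itemize}
\item[(I)] The cycles are $Z_1,\dots,Z_r$, and the roads are
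$$
Z_1\to f\to f'\to m'\to m\to Z_1,\qquad f\to Z_2\to m',\qquad f'\to Z_3\to\cdots\to Z_r\to m.
$$
We call the first of these three paths the \emph{return path}.
\item[(II)] The cycles are $Z_2,\dots,Z_{r+1}$, and the roads are $f_{r+1}\to m$ and
$$
Z_{r+1}\to Z_3\to\cdots\to Z_r\to f_{r+1}\to Z_{r+1},\qquad Z_{r+1}\to m\to Z_2\to Z_{r+1}.
$$
\item[(III$_j$)] Here $3\le j\le r$. The cycles $Z_2,\dots,Z_{r+1}$ form a ring
$$
Z_2\to\cdots\to Z_{j-1}\to f_j\to Z_j\to m_j\to f_{j+1}\to Z_{j+1}\to\cdots\to Z_{r+1}\to m\to Z_2,
$$
and there are two bypasses $f_j\to m_j$ and $f_{j+1}\to m$.
The road $m_j\to f_{j+1}$ may have length zero.
\end{itemize}

At a meeting on a named cycle, the main line is this cycle, and \emph{we pass unless another move is prescribed}.
Then the named cycles survive and the shape does not change until there is a meeting outside the named cycles.
By Lemma~\ref{Lem:motion}, such a meeting requires a listed road from a merge to a fork.
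There is none in (I) and (II), so we can \emph{wait} in these shapes as long as we wish.
In (III$_j$), the only such road is $m_j\to f_{j+1}$.
When its ends meet, the main line is the ring.

Let $q_j$ be the length of $Z_j$.
Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers, and put $\Phi=F_1F_2\cdots F_{r-2}$.

\begin{defn}
A family of cycles is \emph{admissible} if their lengths are pairwise coprime and coprime to $\Phi$.
The \emph{frequency} of a letter in a cycle is its frequency in the periodic sequence spelled by the cycle.
\end{defn}

\subsection{One round}
In each of the next three lemmas, all graphs which we construct have $\chi=K$.

\begin{lem}\label{Lem:ItoII}
Suppose that $\G_n$ has shape \textup{(I)} with $Z_1,\dots,Z_r$ admissible, and let $\varepsilon>0$.
Then we can continue to shape \textup{(II)} so that $Z_2,\dots,Z_{r+1}$ are admissible and the frequencies of each letter in $Z_1$ and in $Z_{r+1}$ differ by less than $\varepsilon$.
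\end{lem}

\begin{proof}
By Lemma~\ref{Lem:motion} (2), there is an integer $c$ such that the return path has length $t+c$ at any time $t$ while we wait.
The merge and the fork of $Z_1$ meet at the times in one residue class modulo $q_1$.
By admissibility, this class contains arbitrarily large $t\ge n$ with
\begin{equation}\label{Eq:t}
t+c\equiv1 \pmod{\Phi q_2\cdots q_r},\qquad t\ge2\max\{q_1,\dots,q_r\}.
\end{equation}
At such a time $t$, we break $Z_1$ at the meeting vertex $v$.

In $\G_t$, the return path is a cycle through $v$ with first edge $b'$ and last edge $a'$.
It survives since $a'b'$ is retained, and we name it $Z_{r+1}$.
Its length is $q_{r+1}=t+c$, so $Z_2,\dots,Z_{r+1}$ are admissible.
The word $v$ has length $t$ and occurs in the periodic sequences of both $Z_1$ and $Z_{r+1}$.
If a letter has frequency $\theta$ in $Z_1$, then the number of its occurrences in $v$ is within $q_1$ of $\theta t$.
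This number is also within $|c|$ of the number of its occurrences in $t+c$ consecutive letters of the sequence of $Z_{r+1}$.
Thus the frequencies differ by less than $\varepsilon$ if $t$ is large.

The edges of $Z_1$ become the inner vertices of a road $Q$ from the fork $a'$ to the merge $b'$, both of which lie on $Z_{r+1}$.
So $\G_{t+1}$ has the cycles $Z_2,\dots,Z_{r+1}$ and the roads
\begin{equation}\label{Eq:petals}
Z_{r+1}\xrightarrow{\ Q\ }Z_{r+1},\qquad Z_{r+1}\to Z_2\to Z_{r+1},\qquad Z_{r+1}\to Z_3\to\cdots\to Z_r\to Z_{r+1}.
\end{equation}
By Lemma~\ref{Lem:motion} (3), we can wait until the fork at the start of $Q$ meets the merge at the end of $Z_r\to Z_{r+1}$.
There we pull, so that $Q$ starts at a fork $f_{r+1}$ on that road.
We can then wait until the merge at the end of $Q$ meets the fork at the start of $Z_{r+1}\to Z_2$.
There we push, so that $Q$ ends at a merge $m$ on that road.
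The result has shape (II).
\end{proof}

The next lemma contains all the moves which change the number of forks.

\begin{lem}\label{Lem:IItoIII}
Suppose that $\G_n$ has shape \textup{(II)} with $Z_2,\dots,Z_{r+1}$ admissible.
Then we can wait until an arbitrarily large time $t_r$ and continue through the shapes $(\mathrm{III}_r),\dots,(\mathrm{III}_3)$.
\end{lem}

\begin{proof}
We first choose the times.
By Lemma~\ref{Lem:motion} (2), the road $Z_r\to f_{r+1}$ has a constant length $\ell\ge1$ while we wait.
For $3\le j<r$, there is an integer $c_j$ such that the road $Z_j\to Z_{j+1}$ has length $u+c_j$ at time $u$, as long as only passes are made at its ends.
Given $t_r\ge n$, define
\begin{equation}\label{Eq:fib}
t_{r-1}=t_r+\ell,\qquad t_{j-1}=t_j+t_{j+1}+c_j\quad(3\le j<r).
\end{equation}
Then $t_r<t_{r-1}<\dots<t_2$, and
$$
t_j=F_{r+1-j}\,t_r+d_j
$$
with integers $d_j$ which do not depend on $t_r$.
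We impose the following conditions.
\begin{itemize}
\item[(a)] At time $t_r$, the merge at the end of $Z_2\to Z_{r+1}$ meets the fork at the start of $Z_{r+1}\to Z_3$.
\item[(b)] For $3\le j\le r$, the merge and the fork of $Z_j$ meet at time $t_j$.
\end{itemize}
By Lemma~\ref{Lem:motion} (3), condition (a) prescribes $t_r$ modulo $q_{r+1}$, and (b) prescribes $F_{r+1-j}t_r+d_j$ modulo $q_j$.
The prescribed residues are determined by $\G_n$.
By admissibility, $F_{r+1-j}$ is invertible modulo $q_j$, and $q_3,\dots,q_{r+1}$ are pairwise coprime.
By the Chinese remainder theorem, (a) and (b) hold for some arbitrarily large $t_r$.

At time $t_r$, we join at the meeting in (a) and we open $Z_r$.
The join produces a road from $Z_2$ toward $Z_3$ which avoids $Z_{r+1}$.
The opening produces the bypass $f_r\to m_r$.
Thus $\chi$ is unchanged and $\G_{t_r+1}$ has shape (III$_r$).
Its road $m_r\to f_{r+1}$ is the continuation of $Z_r\to f_{r+1}$, so it has length $\ell-1$.
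Hence $m_r$ meets $f_{r+1}$ at time $t_r+\ell=t_{r-1}$.

Now let $3\le j<r$.
Suppose that $Z_{j+1}$ was opened at time $t_{j+1}$, giving shape (III$_{j+1}$), and that $m_{j+1}$ meets $f_{j+2}$ at time $t_j$.
At time $t_j$, we join at this meeting and we open $Z_j$, which is possible by (b).
The join concatenates the bypasses $f_{j+1}\to m_{j+1}$ and $f_{j+2}\to m$ into one bypass $f_{j+1}\to m$.
The opening produces the bypass $f_j\to m_j$.
Again $\chi$ is unchanged, and $\G_{t_j+1}$ has shape (III$_j$).

It remains to find the time of the next meeting.
At time $t_{j+1}$, the road $Z_j\to Z_{j+1}$ has length $t_{j+1}+c_j$.
Its continuation $Z_j\to f_{j+1}$ leads from a fork to a fork, so it keeps this length up to time $t_j$.
After that, it is continued by $m_j\to f_{j+1}$ and loses one edge at each step.
Hence $m_j$ meets $f_{j+1}$ at time $t_j+t_{j+1}+c_j=t_{j-1}$.
This completes the descending induction on $j$.
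\end{proof}

\begin{lem}\label{Lem:IIItoI}
From shape $(\mathrm{III}_3)$, we can continue to shape \textup{(I)} with $Z_2,\dots,Z_{r+1}$ in the roles of $Z_1,\dots,Z_r$.
The new return path contains the continuations of the road $Z_2\to f_3$ and of both bypasses.
\end{lem}

\begin{proof}
When $m_3$ meets $f_4$, we break.
The last edge of the bypass $f_3\to m_3$ becomes a fork $f'$, and the first edge of the bypass $f_4\to m$ becomes a merge $m'$.
The roads are now
$$
Z_2\to f_3\to f'\to m'\to m\to Z_2,\qquad f_3\to Z_3\to m',\qquad f'\to Z_4\to\cdots\to Z_{r+1}\to m.
$$
This is shape (I) with $f=f_3$.
\end{proof}

We call the successive application of Lemmas~\ref{Lem:ItoII}, \ref{Lem:IItoIII} and~\ref{Lem:IIItoI} a \emph{round}, and we call the time $t$ in \eqref{Eq:t} its \emph{breaking time}.
In every round, we choose $t_r$ so large that
\begin{equation}\label{Eq:tr}
t_r\ge t+1+\max\{q_2,\dots,q_{r+1}\}.
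\end{equation}

\subsection{The subshift}
Let $\A=\{1,\dots,r,x,y,z\}$.
Let $\G_1$ consist of the cycle
$$
1\to x\to2\to y\to3\to\cdots\to r\to z\to1,
$$
the two edges $x\to y$ and $y\to z$, and a loop $Z_i$ at each letter $i=1,\dots,r$.
It has $K+1$ vertices and $2K+1$ edges.
Up to a shift of the indices, it has shape (III$_3$) with a meeting at $y$.
By Lemma~\ref{Lem:IIItoI}, we obtain a graph $\G_2$ of shape (I).
Its cycles $Z_1,\dots,Z_r$ have length one, so they are admissible.

We now perform rounds forever.
The $k$-th round starts from shape (I) with the cycles $Z_k,\dots,Z_{k+r-1}$.
It breaks $Z_k$ and creates $Z_{k+r}$.
We take $\varepsilon=2^{-k-2}$ in this round, and we denote its breaking time by $n_k$.
Lemma~\ref{Lem:realize} gives the following.

\begin{prop}\label{Prop:algorithm}
The graphs $\G_n$ are the factor graphs of a subshift $X\subset\A^{\ZZ}$ with $p(n)=Kn+1$ for all $n\ge0$.
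For every $k\ge1$, the frequencies of each letter in $Z_k$ and in $Z_{k+r}$ differ by less than $2^{-k-2}$.
\end{prop}

\begin{exam}[the first round for $K=6$]
The return path of $\G_2$ spells $11xyz11$.
To keep the words short, we ignore the condition on frequencies and break at $t=2$.
Then $Z_5$ has the period $11xyz$.
We pull at $z11$ and push at $11xyz11x$.
Here $\ell=3$ and $c_3=0$, and condition (a) reads $t_4\equiv1\pmod5$.
Taking $t_4=11$, we obtain the following moves.
\begin{center}
\begin{tabular}{c|c|c}
time & join at & open at\\ \hline
$t_4=11$ & $y(z11xy)^2$ & $4^{11}$\\
$t_3=14$ & $4^{11}z11$ & $3^{14}$
\end{tabular}
\end{center}
The round ends with a break at $3^{14}4^{11}$ at time $t_2=25$.
The new return path spells
$$
2^{26}\,y(z11xy)^2\,3^{14}\,4^{11}\,z111xyz11x\,2^{26}.
$$
This word contains all $25$ factors of length $4$.
\end{exam}

\section{Recurrence and ergodic measures}\label{Sec:recurrence}

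In this section, we show that the subshift $X$ of Proposition~\ref{Prop:algorithm} is minimal and we count its ergodic measures.
We begin with the general form of the last observation in the example.

\begin{lem}\label{Lem:cover}
The periodic sequence of $Z_{k+r+1}$ contains every factor of $X$ of length $n_k+2$.
\end{lem}

\begin{proof}
We number the cycles of the $k$-th round as in Lemmas~\ref{Lem:ItoII}--\ref{Lem:IIItoI}, and we write $t=n_k$.
Let $W$ be the word spelled by the return path at the end of the round.
The next round closes this path into the cycle in the statement, whose sequence contains $W$ by Lemma~\ref{Lem:motion} (1).
So it suffices to show that the path $\gamma$ which spells $W$ in $\G_{t+1}$ uses every edge.
Recall that $\G_{t+1}$ has the shape \eqref{Eq:petals}.

For $3\le j\le r$, let $v_j$ be the vertex at which $Z_j$ is opened.
The bypass created there spells a word containing $v_j$.
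Let $v_{r+1}$ be the vertex of $Z_{r+1}$ at which we join.
The road from $Z_2$ created there spells a word containing $v_{r+1}$.
The road $f_{r+1}\to m$ is obtained from $Q$ by repeated continuation.
By Lemmas~\ref{Lem:IItoIII} and~\ref{Lem:IIItoI}, all these roads are continued into the new return path.
Hence $W$ contains $v_3,\dots,v_{r+1}$ and the word spelled by $Q$ in $\G_{t+1}$.
Moreover, $W$ begins and ends with vertices of $Z_2$. Let $v_2$ be the first of them.

For $2\le j\le r+1$, the word $v_j$ occurs in the periodic sequence of $Z_j$ and has length at least $t_r$.
By \eqref{Eq:tr}, it contains all edges of $Z_j$ in $\G_{t+1}$.
Thus $\gamma$ uses all edges of $Z_2,\dots,Z_{r+1}$ and of $Q$.
Every other road in \eqref{Eq:petals} is the only road into, or the only road out of, one of the cycles $Z_2,\dots,Z_r$.
Since $\gamma$ begins and ends on $Z_2$ and visits all the cycles, it uses these roads as well.
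\end{proof}

\begin{prop}\label{Prop:minimal}
The subshift $X$ is minimal.
\end{prop}

\begin{proof}
Let $w$ be a factor of $X$ and let $\xi\in X$.
By Lemma~\ref{Lem:cover}, there is $k$ such that $n_k\ge2|w|$ and $w$ occurs in the periodic sequence of $Z_j$ for every $j\ge k$.
The graph $\G_{n_k}$ has shape (I) with the cycles $Z_k,\dots,Z_{k+r-1}$, and it has no closed path which avoids all of them.
So the infinite path traced by $\xi$ passes through a vertex $v$ of one of these cycles, say $Z_j$.
By \eqref{Eq:t}, we have $|v|=n_k\ge q_j+|w|$.
Hence $w$ occurs in $v$, and therefore in $\xi$.
Thus every orbit is dense.
\end{proof}

\begin{prop}\label{Prop:measures}
The subshift $X$ has exactly $r=K-2$ ergodic probability measures.
\end{prop}

\begin{proof}
Let $\nu_k$ be the invariant probability measure on the orbit of the periodic sequence of $Z_k$ in $\A^{\ZZ}$.
Fix $1\le i\le r$.
We have $\nu_i([i])=1$, so Proposition~\ref{Prop:algorithm} gives
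$$
\nu_{i+jr}([i])\ge1-\sum_{k\ge1}2^{-k-2}=\frac34\qquad\text{for all }j\ge0.
$$
Let $\nu$ be a weak limit point of these measures as $j\to\infty$.
Since $Z_k$ is a cycle of $\G_{n_k}$, the measure $\nu_k$ vanishes on the cylinder of every word of length at most $n_k$ which is not a factor of $X$.
Hence $\nu$ is an invariant measure on $X$, and $\nu([i])\ge3/4$.
By the ergodic decomposition, $X$ has an ergodic measure $\mu_i$ with $\mu_i([i])\ge3/4$.
The cylinders $[1],\dots,[r]$ are disjoint, so $\mu_1,\dots,\mu_r$ are distinct.
By Proposition~\ref{Prop:minimal} and Theorem~\ref{Thm:Main2}, there is no other ergodic measure.
\end{proof}

This completes the proof of Theorem~\ref{Thm:Main1}.

\begin{remark}
In the terminology of \cite{Ca}, each round produces $K-4$ strong bispecial factors, where we open, and $K-4$ weak bispecial factors of the same lengths, where we join.
Hence $X$ does not satisfy the regular bispecial condition, as \cite{DF2} requires for $K\ge6$.
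The complexity function cannot detect this failure.
\end{remark}

\end{document}
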